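\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[width=16cm,height=24cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the ODE behavior near blow-up points for the
semilinear heat equation with regularly varying nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u\ge0$ be a solution of $u_t-\Delta u=f(u)$ blowing up at time $T$, where
$f(u)=u^pL(u)$, $p>1$ is Sobolev subcritical and $L$ is slowly varying.
Let $\psi$ be the solution of $\psi'=f(\psi)$ with the same blow-up time.
Under a logarithmic decay condition on $XL'(X)/L(X)$, Chabi proved that every
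interior blow-up point $a$ satisfies
\[
\lim_{t\to T}\frac{u(a+y\sqrt{T-t},t)}{\psi(t)}=1,\quad\text{locally uniformly in }y.
\]
We give a short proof of this theorem, in which the decay condition is not needed.
Nondegeneracy of blow-up is obtained from one explicit barrier. After that, the
weighted energy is required only for the pure power limit equation in the whole space.
\end{abstract}

\noindent{\bf Key words:} semilinear heat equation, blow-up asymptotics,
nondegeneracy, regular variation, barrier.

\section{Introduction}

This note is concerned with the equation
\begin{equation}\label{eq}
u_t-\Delta u=f(u),\qquad x\in\Omega,\quad 0<t<T,
\end{equation}
where $\Omega$ is a domain of $\R^n$, $n\ge1$, and $T<\infty$. Solutions are
classical, that is, of class $C^{2,1}$. The main example is the maximal solution of the
Cauchy or Cauchy--Dirichlet problem with bounded nonnegative data, when its existence
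time $T$ is finite (see \cite{QS}). However, we shall not use any initial or boundary
condition. A point $a\in\Omega$ is called a \emph{blow-up point} if $u$ is unbounded
in every neighborhood of $(a,T)$. We write $p_S=(n+2)/(n-2)$ if $n\ge3$ and
$p_S=\infty$ if $n\le2$.

For $f(u)=|u|^{p-1}u$ with $1<p<p_S$, the description of $u$ near a blow-up point goes
back to Giga and Kohn \cite{GK85,GK89}: in the regions $|x-a|\le C\sqrt{T-t}$, type~I
solutions are asymptotic to a solution of the ODE. Their proof rests on a weighted
energy, whose monotonicity comes from scale invariance.

Nonlinearities $f(u)=u^pL(u)$ with a slowly varying factor $L$ have been studied more
recently. Duong, Nguyen and Zaag \cite{DNZ} constructed a solution with prescribed
profile for logarithmic $L$, and Souplet \cite{S23} proved the type~I estimate for
nonnegative solutions in the subcritical range. Chabi \cite[Theorem~2.1]{C24} then
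extended the Giga--Kohn theorem to all $f\in C^1([0,\infty))$, with $f(0)\ge0$ and
$f>0$ near infinity, such that
\begin{equation}\label{rate}
\frac{XL'(X)}{L(X)}=O(\log^{-\alpha}X)\quad\text{as }X\to\infty,
\quad\text{for some }\alpha>\tfrac12 .
\end{equation}
This result is a starting point for the study of refined profiles in \cite{CS}.
Fujishima, Ichiya and Ioku \cite{FII} have since treated type~I solutions for a wider
class, which includes rapidly growing $f$ when $n\le2$; see also \cite{C26} for radial
solutions. In these works the rescaled equation is viewed as a perturbation of a
scale invariant one, and the energy is estimated along the perturbed flow. A rate
such as \eqref{rate} serves to make the resulting error integrable in time.

Our purpose is to prove the theorem of \cite{C24} without estimating the energy of
the solution at all. The argument is considerably shorter, and it applies to every
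continuous, regularly varying $f$ of subcritical index.

\section{Main results}

\subsection{Statement of the main result}

We assume that, for some $p>1$,
\begin{equation}\label{RV}
f\in C([0,\infty)),\qquad f>0\ \text{near infinity},\qquad
\lim_{\lambda\to\infty}\frac{f(k\lambda)}{f(\lambda)}=k^p\quad\text{for all }k>0.
\end{equation}
Fix $A\ge1$ such that $f>0$ on $[A,\infty)$, and set
\[
\beta=\frac1{p-1},\qquad F(X)=\int_X^\infty\frac{d\zeta}{f(\zeta)}\quad(X\ge A),
\qquad \psi(t)=F^{-1}(T-t).
\]
Thus $\psi$ is defined for $t<T$ close to $T$, solves $\psi'=f(\psi)$, and increases
to $\infty$ as $t\to T$.

\begin{thm}\label{main}
Assume \eqref{RV} with $1<p<p_S$, and let $u\ge0$ be a solution of \eqref{eq}.
If $a\in\Omega$ is a blow-up point, then
\[
\lim_{t\to T}\frac{u(a+y\sqrt{T-t},t)}{\psi(t)}=1,
\]
uniformly for $y$ in bounded subsets of $\R^n$.
\end{thm}

\begin{remark}
(i) Condition \eqref{rate} gives
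$\log\bigl(L(k\lambda)/L(\lambda)\bigr)=\int_\lambda^{k\lambda}L'/L\to0$, hence the
limit in \eqref{RV}. So Theorem~\ref{main} contains \cite[Theorem~2.1]{C24}. It also
covers, for example, $L(X)=\exp(\log^\nu X)$ with $\frac12\le\nu<1$, for which
\eqref{rate} fails.

(ii) The version for sign-changing type~I solutions with $p\le p_S$
\cite[Theorem~3.1]{C24} comes from the same proof; see Theorem~\ref{ext}.

(iii) Besides interior parabolic regularity and two textbook properties of regularly
varying functions, we quote two results. One is the Giga--Kohn classification of bounded
self-similar profiles (Proposition~\ref{GK}). The other is Quittner's Liouville theorem
(Theorem~\ref{Liou}), which serves only to get the type~I upper bound. Both are also
inputs of \cite{C24}, the second one through \cite{S23}. We use no lemma from
\cite{C24} or \cite{FII}, nor the Merle--Zaag classification of ancient
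solutions \cite{MZ}.
\end{remark}

After an outline in Subsection~\ref{ideas}, the proof is given in
Section~\ref{proof}. The known type~I bound is reproved in the Appendix, in the local
form that we need.

\subsection{Ideas of the proof}\label{ideas}

The first step is to show that, if $u/\psi$ is small on a large parabolic ball at a
single time $t_0$, then $u$ stays bounded at the center. We compare $u$ with a multiple
of
\[
\exp\Bigl(\frac{|x-b|^2}{16\,\theta(t)}-\frac{n\,\theta(t)}{T-t_0}\Bigr),
\qquad \theta(t)=\sqrt{(T-t_0)(T-t)} .
\]
Where the exponent is large, this function grows fast enough to absorb any potential
of size $K/(T-t)$, which is all that the type~I bound leaves of the nonlinearity.
Elsewhere the barrier is small and the reaction is negligible. Diffusion costs only a
multiple of $1/\theta$, which is integrable in time, so the barrier remains bounded at
$x=b$.

In the second step, we consider the compact set of all limits of the rescaled
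solution. Its elements solve the pure power equation exactly. An element that
maximizes or minimizes the energy has zero dissipation, so it is a steady state, and
this state is not $0$ by the first step. The maximum and the minimum therefore agree,
and every limit is a nonzero constant.

These two steps replace the gradient estimate for $u$, the decay estimate for the
perturbation, the corrected energy on moving domains, the differential inequality for
the weighted $L^2$ norm and the two-stage removability argument of \cite{C24}.

Several of the ideas have precedents. The similarity variables and the energy are from
\cite{GK85}, and the normalization by $\psi$ is from \cite{DNZ,C24}. Criteria that
exclude blow-up from smallness at one time were obtained from delayed smoothing
effects in \cite{S09,MST}, and for a small diffusion problem in \cite{FI14}. In
\cite{FII}, too, a lower bound at blow-up points is proved first and without a rate
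condition; it builds on the approach of \cite{GK89,C24}. Using the Liapunov functional
of the limit equation on the limit set is a classical device for asymptotically
autonomous systems \cite{MiST}, and related energy arguments for ancient solutions
appear in \cite{MZ,FI26}. Our contribution is the one-step barrier, which to our
knowledge is new, and the short proof to which it leads.

\section{Extension and proof of Theorem \ref{main}}\label{proof}

From now on we suppose that $f$ satisfies \eqref{RV} and that
\begin{equation}\label{odd}
f\in C(\R),\qquad f(-X)=-f(X)\quad\text{for }X\ge1 .
\end{equation}
For nonnegative solutions this is no restriction, since any $f\in C([0,\infty))$ has
such an extension. We shall prove the following local statement.

\begin{thm}\label{ext}
Let $1<p\le p_S$, $M\ge1$ and $\delta>0$. Let $u$ solve $u_t-\Delta u=f(u)$ in
$B_\delta(a)\times(T-\delta^2,T)$ and satisfy there
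\begin{equation}\label{typeI}
|u(x,t)|\le M\psi(t).
\end{equation}
If $a$ is a blow-up point, then there is $\ell\in\{-1,1\}$ such that
$u(a+y\sqrt{T-t},t)/\psi(t)\to\ell$ as $t\to T$, uniformly for bounded $y$.
\end{thm}

\subsection{Preliminaries}

The regular variation of $f$ enters only through the next lemma.

\begin{lem}\label{lemRV}
Let $M\ge1$. As $\lambda\to\infty$,
\begin{align}
F(\lambda)\frac{f(X)}{X}-\beta\Bigl(\frac X\lambda\Bigr)^{p-1}&\to0
&&\text{uniformly for }1\le X\le M\lambda,\label{rv1}\\
\frac{F(\lambda)}{\lambda}f(\lambda\zeta)&\to\beta|\zeta|^{p-1}\zeta
&&\text{uniformly for }|\zeta|\le M,\label{rv2}\\
\frac{F(k\lambda)}{F(\lambda)}&\to k^{1-p}&&\text{for each }k>0.\label{rv3}
\end{align}
\end{lem}

\begin{proof}
The function $g(X)=f(X)/\max(X,1)$ is continuous on $[0,\infty)$ and regularly varying
of index $p-1>0$. The uniform convergence theorem \cite[Theorem~1.5.2]{BGT} states that
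$g(k\lambda)/g(\lambda)\to k^{p-1}$ uniformly for $0<k\le M$. (The sign of $g$ on a
bounded interval is immaterial, since $g(\lambda)\to\infty$.) Karamata's theorem
\cite[Proposition~1.5.10]{BGT} states that $F(\lambda)g(\lambda)\to\beta$. These two
limits give \eqref{rv1} and \eqref{rv3}. If $\lambda|\zeta|\ge1$, then \eqref{rv2}
follows on multiplying \eqref{rv1}, with $X=\lambda|\zeta|$, by $\zeta$. If
$\lambda|\zeta|<1$, both sides of \eqref{rv2} are $O(1/\lambda)$.
\end{proof}

\subsection{Nondegeneracy of blow-up}

\begin{prop}\label{barrier}
Let $p>1$ and $M\ge1$. There exist $\eps,R>0$ and $t_*<T$ with the following property.
Let $t_0\in(t_*,T)$, $b\in\R^n$, and let $B$ be the closed ball of center $b$ and
radius $R\sqrt{T-t_0}$. If $u$ solves $u_t-\Delta u=f(u)$ and satisfies \eqref{typeI}
in $B\times[t_0,T)$, and if
\[
|u(\cdot,t_0)|<\eps\psi(t_0)\quad\text{in }B,
\]
then $|u(b,t)|\le\psi(t_0)$ for all $t\in[t_0,T)$.
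\end{prop}

\begin{proof}
Set $K=\beta M^{p-1}+1$. Choose $\eta\in(0,1)$ with $\beta\eta^{p-1}\le\frac18$, and put
$\eps=\eta e^{-n-4K}$. Choose $c\ge2K$ with $\eps e^c>M$, and put $R=4\sqrt c$. By
\eqref{rv1} with $\lambda=\psi(t)$, there is $t_*<T$ such that, for $t_*<t<T$, we have
$\eps\psi(t)\ge1$ and
\begin{equation}\label{pot}
(T-t)\frac{f(X)}X\le\beta\Bigl(\frac X{\psi(t)}\Bigr)^{p-1}+\frac18\le K,
\qquad 1\le X\le M\psi(t).
\end{equation}
For $t_0\le t<T$, write $\sigma=T-t_0$, $\tau=T-t$ and $\theta=\sqrt{\sigma\tau}$, so
that $\tau\le\theta\le\sigma$. Define
\[
\xi=\frac{|x-b|^2}{16\,\theta},\qquad
V=\eps\psi(t_0)\exp\Bigl(\xi+n-\frac{n\theta}\sigma\Bigr)\ge\eps\psi(t_0)\ge1 .
\]
We have $\theta_t=-\sigma/(2\theta)$, $\xi_t=\xi/(2\tau)$, $\Delta\xi=n/(8\theta)$ and
$|\nabla\xi|^2=\xi/(4\theta)$. Hence
\begin{equation}\label{super}
\frac{V_t-\Delta V}V=\frac n{2\theta}+\frac\xi{2\tau}-\frac n{8\theta}-\frac\xi{4\theta}
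\ge\frac3{8\sigma}+\frac\xi{4\tau}.
\end{equation}
Since $V(b,t)\le\eps e^n\psi(t_0)\le\psi(t_0)$, it suffices to show that $|u|<V$ in
$B\times[t_0,T)$.

This inequality holds at $t=t_0$ by assumption. Taking $X=\psi(t)$ in \eqref{pot} gives
$\psi'/\psi\le K/\tau$, so $\psi(t)\le(\sigma/\tau)^K\psi(t_0)$. On $\partial B$ we have
$\xi=c\sqrt{\sigma/\tau}\ge c+\frac c2\log(\sigma/\tau)$, and therefore
\[
V\ge\eps e^c(\sigma/\tau)^{c/2}\psi(t_0)>M\psi(t)\ge|u| .
\]
If the inequality fails, there is thus a first time $t>t_0$ at which $\pm u=V$ at some
interior point of $B$. At that point, $V_t-\Delta V\le\pm f(u)=f(V)$, so \eqref{super}
yields
\begin{equation}\label{touch}
\frac3{8\sigma}+\frac\xi{4\tau}\le\frac{f(V)}V .
\end{equation}
As $1\le V=|u|\le M\psi(t)$, the right-hand side is at most $K/\tau$ by \eqref{pot}.
Hence $\xi\le4K$, and so $V\le\eta\psi(t_0)$. Now \eqref{pot}, applied at the time
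$t_0$ with $X=V$, gives $f(V)/V\le1/(4\sigma)$. This contradicts \eqref{touch}.
\end{proof}

Under the assumptions of Theorem~\ref{ext}, it follows that
\begin{equation}\label{nondeg}
\max_{|y|\le R+1}\bigl|u(a+y\sqrt{T-t_0},t_0)\bigr|\ge\eps\psi(t_0)
\quad\text{for all $t_0$ close to $T$.}
\end{equation}
Otherwise Proposition~\ref{barrier} would apply to every $b$ with
$|b-a|\le\sqrt{T-t_0}$, and $u$ would be bounded near $(a,T)$.

\subsection{The limit set and its energy}

We work under the assumptions of Theorem~\ref{ext}. Let $s=-\log(T-t)$,
$\lambda=\psi(t)$ and
\[
w(y,s)=\frac{u(a+ye^{-s/2},t)}{\psi(t)},\qquad |y|<\delta e^{s/2}.
\]
Then $|w|\le M$. Since $F(\lambda)=e^{-s}$, property \eqref{rv2} gives
\[
w_s-\Delta w+\tfrac12y\cdot\nabla w
=\frac{F(\lambda)}\lambda\bigl(f(\lambda w)-f(\lambda)w\bigr)
=\beta\bigl(|w|^{p-1}w-w\bigr)+o(1),
\]
uniformly in $y$ as $s\to\infty$. By interior $L^q$ estimates, for any sequence
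$s_j\to\infty$, the translates $w(\cdot,\cdot+s_j)$ have a subsequence that converges
locally uniformly in $\R^n\times\R$. Let $\omega$ be the set of all such limits, with
the topology of locally uniform convergence. It is invariant under time shifts. It is
closed by a diagonal argument, and hence compact, because the interior estimates are
uniform. Each $z\in\omega$ is a strong, hence classical, solution of
\begin{equation}\label{limit}
z_s-\Delta z+\tfrac12y\cdot\nabla z=\beta\bigl(|z|^{p-1}z-z\bigr)
\quad\text{in }\R^n\times\R,
\end{equation}
with $|z|\le M$. Moreover, by \eqref{nondeg},
\begin{equation}\label{nonzero}
z(\cdot,0)\not\equiv0\quad\text{for every }z\in\omega .
\end{equation}

We need the standard energy identity for \eqref{limit} (see \cite{GK85}); here is its
justification. For $z\in\omega$, the function
$v(x,t)=(-t)^{-\beta}z\bigl(x/\sqrt{-t},-\log(-t)\bigr)$ solves
$v_t-\Delta v=\beta|v|^{p-1}v$ and is bounded by $2^\beta M$ in
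$\R^n\times[-2,-\frac12]$. Interior estimates for $v$ and $\nabla v$ bound $\nabla v$,
$D^2v$, $v_t$ and $\nabla v_t$ at $t=-1$. By shift invariance we obtain, with
$C=C(n,p,M)$,
\[
|\nabla z|+|D^2z|\le C,\qquad |z_s|+|\nabla z_s|\le C(1+|y|)\quad\text{in }\R^n\times\R .
\]
Let $\rho(y)=e^{-|y|^2/4}$ and
\[
E[\phi]=\int_{\R^n}\Bigl(\frac12|\nabla\phi|^2+\frac\beta2\phi^2
-\frac\beta{p+1}|\phi|^{p+1}\Bigr)\rho\,dy .
\]
In view of these bounds, $z\mapsto E[z(\cdot,0)]$ is continuous on $\omega$ by
dominated convergence, and we may multiply \eqref{limit} by $z_s\rho$ and integrate by
parts to get
\begin{equation}\label{diss}
\frac d{ds}E[z(\cdot,s)]=-\int_{\R^n}z_s^2\,\rho\,dy .
\end{equation}

\subsection{Convergence and proof of Theorems \ref{main} and \ref{ext}}

The steady states of \eqref{limit} are known from \cite[Theorem~1]{GK85}, where they
are normalized as $\beta^\beta\phi$.

\begin{prop}[Giga--Kohn]\label{GK}
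If $1<p\le p_S$, the only bounded classical solutions of
$\Delta\phi-\frac12y\cdot\nabla\phi+\beta(|\phi|^{p-1}\phi-\phi)=0$ in $\R^n$ are the
constants $0$, $1$ and $-1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $z$ be a point at which $z\mapsto E[z(\cdot,0)]$ attains its maximum or its minimum
on the compact set $\omega$. All time shifts of $z$ belong to $\omega$, so
$s\mapsto E[z(\cdot,s)]$ has an extremum at $s=0$. By \eqref{diss},
$z_s(\cdot,0)\equiv0$. Then \eqref{limit}, Proposition~\ref{GK} and \eqref{nonzero}
show that $z(\cdot,0)\equiv1$ or $z(\cdot,0)\equiv-1$.

Since $E[1]=E[-1]$, the maximum and the minimum coincide. Thus the preceding argument
applies to \emph{every} $z\in\omega$. In particular $|w(0,s)|\to1$ as $s\to\infty$, and
by continuity $w(0,s)$ tends to some $\ell\in\{-1,1\}$. Hence $z(\cdot,0)\equiv\ell$ for
all $z\in\omega$, which means that $w(\cdot,s)\to\ell$ locally uniformly.
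\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{upper} below, \eqref{typeI} holds in a neighborhood of $(a,T)$. So
Theorem~\ref{ext} applies, and $\ell=1$ because $u\ge0$.
\end{proof}

\begin{remark}
The barrier also gives the compactness of the blow-up set \cite[Theorem~2.2]{C24}. Let
$\Omega=\R^n$, $p<p_S$, $f\in C^1([0,\infty))$ and $f(0)=0$, and let $u$ be the maximal
solution with continuous data $u_0\ge0$ vanishing at infinity. By
Proposition~\ref{upper}, \eqref{typeI} holds in $\R^n$ for $t$ close to $T$. Fix $t_0$
close to $T$. Then $u(\cdot,t_0)\le Ce^{t_0\Delta}u_0$ vanishes at infinity, so
Proposition~\ref{barrier} gives $u(b,t)\le\psi(t_0)$ for all large $|b|$ and all
$t\in[t_0,T)$.
\end{remark}

\section{Appendix: the type I estimate}

The estimate below is due to Souplet \cite[Theorem~3.1]{S23}, in a slightly different
form. For completeness we derive it, by the doubling method of \cite{PQS,S23}, from
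the following result \cite[Theorem~1]{Q}.

\begin{thm}[Quittner]\label{Liou}
If $1<p<p_S$, the equation $U_t-\Delta U=U^p$ has no positive classical solution in
$\R^n\times\R$.
\end{thm}

\begin{prop}\label{upper}
Assume \eqref{RV} with $1<p<p_S$. Let $u\ge0$ solve \eqref{eq}, let $\delta>0$, and set
$\Omega_\delta=\{x:B_\delta(x)\subset\Omega\}$. Then there exist $M\ge1$ and $t_1<T$
such that $u(x,t)\le M\psi(t)$ in $\Omega_\delta\times(t_1,T)$.
\end{prop}

\begin{proof}
Extend $F$ by the constant $F(A)$ on $[0,A]$, and let
$d\bigl((x,t),(x',t')\bigr)=|x-x'|+|t-t'|^{1/2}$. If the claim is false, there are points
$P_j=(x_j,t_j)$ with $x_j\in\Omega_\delta$, $t_j\to T$ and $u(P_j)\ge j\psi(t_j)$. Put
$r_j=\frac12\sqrt{T-t_j}$. Since $F$ is nonincreasing and $F(\psi(t_j))=4r_j^2$,
property \eqref{rv3} gives $r_j^2/F(u(P_j))\to\infty$.

For large $j$, the ball $\{d(P,P_j)\le r_j\}$ is a compact subset of
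$\Omega\times(0,T)$. Let $Q_j$ maximize $(r_j-d(P,P_j))^2/F(u(P))$ on it, and set
\[
\lambda_j=u(Q_j),\qquad \mu_j=F(\lambda_j)^{1/2},\qquad
h_j=\tfrac12\bigl(r_j-d(Q_j,P_j)\bigr).
\]
Comparison with $P=P_j$ shows that $h_j/\mu_j\to\infty$. Hence $\mu_j\to0$ and
$\lambda_j\to\infty$. If $d(P,Q_j)\le h_j$, then $r_j-d(P,P_j)\ge h_j$, so maximality
and \eqref{rv3} give, for large $j$,
\[
F(u(P))\ge\tfrac14F(\lambda_j)>F(5^\beta\lambda_j).
\]
Thus the functions $v_j(y,s)=\lambda_j^{-1}u\bigl(Q_j+(\mu_jy,\mu_j^2s)\bigr)$ satisfy
$v_j(0,0)=1$ and
\[
0\le v_j\le5^\beta,\qquad
\partial_sv_j-\Delta v_j=\frac{F(\lambda_j)}{\lambda_j}f(\lambda_jv_j)
\qquad\text{for }|y|+|s|^{1/2}\le h_j/\mu_j .
\]
By \eqref{rv2} and interior estimates, a subsequence converges locally uniformly to a
bounded classical solution $v\ge0$ of $v_s-\Delta v=\beta v^p$ in $\R^n\times\R$, with
$v(0,0)=1$. If $v$ vanished at some point, it would vanish up to that time by the strong
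maximum principle, and afterwards by uniqueness of bounded solutions. So $v>0$, and
$U=\beta^\beta v$ contradicts Theorem~\ref{Liou}.
\end{proof}

\end{document}
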